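\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\sqbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Coef}{\mathbb{K}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uw}{\underline{w}}

\title[Bott-Samelson bimodules and the nil Hecke ring]{Bott-Samelson bimodules and the nil Hecke ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Abe proved that the braid morphism between two Bott-Samelson bimodules exists whenever certain two-colored quantum binomial coefficients vanish.
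We give a short proof of this theorem.
The vanishing is equivalent to the braid relation in the nil Hecke ring, and the morphism is a composite of maps into and out of this ring.
\end{abstract}
\maketitle

\section{Introduction}
The Hecke category of a Coxeter system has several algebraic models.
The oldest is Soergel's category of bimodules~\cite{So}, which requires a sufficiently faithful representation of the Coxeter group.
Two later models allow much more general representations: the diagrammatic category of Elias-Williamson~\cite{EW1} and the bimodule category of Abe~\cite{Ab1}.

Abe's theory rests on the existence of one morphism for each finite dihedral parabolic subgroup.
This was a hypothesis in \cite{Ab1}.
It became a theorem in \cite{Ab2}, under a numerical condition on the Cartan matrix, by a long calculation.
Here we prove the same theorem, in the same generality, with little calculation.
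The proof uses no result of \cite{Ab2}.

\subsection{Soergel bimodules}
Let $(W,S)$ be a Coxeter system and $\Coef$ a commutative integral domain.
Let $V$ be a free $\Coef$-module of finite rank on which $W$ acts.
Suppose that for each $u\in S$ we are given $\alpha_u\in V$ and $\alpha_u^\vee\in\Hom_\Coef(V,\Coef)$ with
\[
\langle\alpha_u^\vee,\alpha_u\rangle = 2,\qquad u(v) = v - \langle\alpha_u^\vee,v\rangle\alpha_u\quad (v\in V),
\]
such that $\alpha_u\ne 0$ and $\alpha_u^\vee$ is surjective.
Every realization considered in \cite{Ab2} has these properties.
The action may be unfaithful, the realization may be unbalanced, and the simple roots may be linearly dependent.

Write $R$ for the symmetric algebra of $V$, graded by $\deg V = 2$, and $Q$ for its fraction field.
Abe's category $\mathcal{C}$ consists of graded $R$-bimodules $M$, flat as right modules, equipped with a decomposition
\[
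M_Q := M\otimes_R Q = \bigoplus_{w\in W}M_Q^w
\]
into $Q$-bimodules such that $zp = w(p)z$ for $z\in M_Q^w$ and $p\in Q$.
Its morphisms are the bimodule maps of degree zero whose localizations respect these decompositions.
It is monoidal under $\otimes = \otimes_R$, with $(M\otimes M')_Q^w = \bigoplus_{yz = w}M_Q^y\otimes_Q (M')_Q^z$.
The grading shift is $M(d)^i = M^{i + d}$, and a \emph{morphism of degree $d$} from $M$ to $M'$ means a morphism $M\to M'(d)$.

For $u\in S$, the bimodule $B_u = R\otimes_{R^u}R(1)$ is an object of $\mathcal{C}$ with components at $1$ and $u$; see \ref{subsec:Bu}.
Put $b_u = 1\otimes 1\in B_u$.
For a sequence $\uw = (s_1,\ldots,s_l)$ in $S$, put
\[
B_{\uw} = B_{s_1}\otimes\cdots\otimes B_{s_l},\qquad b_{\uw} = b_{s_1}\otimes\cdots\otimes b_{s_l}.
\]

Fix distinct $s,t\in S$ such that $st$ has finite order $m$.
Let $\ux = (s,t,s,\ldots)$ and $\uy = (t,s,t,\ldots)$ be the alternating sequences of length $m$.
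Set $X = -\langle\alpha_s^\vee,\alpha_t\rangle$ and $Y = -\langle\alpha_t^\vee,\alpha_s\rangle$.
The following is \cite[Assumption~1.1]{Ab2} for the pair $s,t$; the notation is recalled in \ref{subsec:numbers}.

\begin{assump}\label{assump}
We have $\sqbinom{m}{k}_X = \sqbinom{m}{k}_Y = 0$ in $\Coef$ for $1\le k\le m - 1$.
\end{assump}

\begin{thm}[{Abe \cite[Theorems~1.2 and~3.9]{Ab2}}]\label{thm:main}
If Assumption~\ref{assump} holds, then there is a morphism $\varphi\colon B_{\ux}\to B_{\uy}$ in $\mathcal{C}$ with $\varphi(b_{\ux}) = b_{\uy}$.
\end{thm}

\subsection{The nil Hecke ring}
Let $N$ be the subring of the twisted group algebra $Q\rtimes\langle s,t\rangle$ generated by $R$ and the elements $D_u = \alpha_u^{-1}(1 + u)$ for $u = s,t$.
Up to signs, it is the nil Hecke ring of Kostant-Kumar~\cite{KK}.
The proof has two steps.

In Section~\ref{sec:calculation}, we expand $D_sD_tD_s\cdots$ by a Pascal rule for roots.
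Assumption~\ref{assump} says that the interior of one row of the Pascal triangle vanishes.
The preceding row is therefore constant, and this gives the braid relation for $D_s$ and $D_t$.

In Section~\ref{sec:construction}, we show that the braid relation implies the theorem.
It makes $N$ an object of $\mathcal{C}$, and $\varphi$ is the composite
\[
B_{\ux}\longrightarrow N\longrightarrow N\otimes B_{\uy}\longrightarrow B_{\uy}.
\]
The first arrow is multiplication in $N$.
The second is a rank one map applied $m$ times.
The third takes the coefficient of $1\in W$ in the first factor and multiplies it by a product of $m$ roots.

\subsection{On earlier proofs}
The only earlier proof that we know in this generality is that of \cite{Ab2}, and recent work such as \cite{Sa} quotes it.
Abe starts from a map $(B_{\ux})_Q\to (B_{\uy})_Q$ written down in \cite{EW2} and shows that it carries $B_{\ux}$ into $B_{\uy}$.
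This needs a closed formula for sums over subexpressions, proved by a case analysis in the Bruhat order.
It also needs a comparison of the products of roots in that formula, a reformulation of the assumption involving even-balancedness, and a membership criterion for Bott-Samelson bimodules.

Our three arrows are defined over $R$, so the comparison, the reformulation and the criterion are not needed.
The only denominator to be controlled is that of the third arrow, and this is immediate because $N$ is a ring containing the longest element.
We keep one ingredient of \cite{Ab2}: Proposition~\ref{prop:formula} is Abe's closed formula \cite[Theorem~2.11]{Ab2}, and \eqref{eq:two identities} is a form of \cite[Lemma~2.5]{Ab2}.
Once the chambers are numbered by the integers, the proof of this formula has no cases.

Other ideas used below also have precedents.
Libedinsky~\cite[Section~3]{Li} factors the braid morphism through $R\otimes_{R^W}R$ when the order of the dihedral group is invertible, and Elias~\cite{El} works with the Frobenius extension $R^W\subset R$ for suitable faithful realizations.
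The ring $N$ takes the place of $R\otimes_{R^W}R$, which is why we need no hypothesis on invariants.
The form in Lemma~\ref{lem:tau} is a variant of the standard Frobenius form on a nil Hecke algebra (see for example \cite{Ro}).
The map in Lemma~\ref{lem:Delta} comes from the standard Frobenius extension $R^u\subset R$.
He-Williamson~\cite{HW} used the nil Hecke ring to compute intersection forms in the Hecke category.

\section{A calculation in the dihedral group}\label{sec:calculation}
The objects in Theorem~\ref{thm:main} have components only in $\langle s,t\rangle$.
From now on we therefore assume $S = \{s,t\}$, so that $W$ is dihedral of order $2m$.
We write $\ell$ for its length function and $w_0$ for its longest element.

\subsection{Two-colored quantum numbers}\label{subsec:numbers}
In this subsection only, $X$ and $Y$ are indeterminates.
The polynomials $[n]_X,[n]_Y\in\Z[X,Y]$, $n\in\Z$, of \cite{El,EW1} are determined by $[0]_X = [0]_Y = 0$, $[1]_X = [1]_Y = 1$ and
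\[
[n + 1]_X + [n - 1]_X = X[n]_Y,\qquad [n + 1]_Y + [n - 1]_Y = Y[n]_X.
\]
Embed $\Z[X,Y]$ in $\mathbb{Q}(q,\lambda)$ by $X = \lambda(q + q^{-1})$ and $Y = \lambda^{-1}(q + q^{-1})$, and put $[n] = (q^n - q^{-n})/(q - q^{-1})$.
The recursion gives
\begin{equation}\label{eq:closed form}
[n]_X = [n]_Y = [n]\quad\text{($n$ odd)},\qquad [n]_X = \lambda[n],\quad [n]_Y = \lambda^{-1}[n]\quad\text{($n$ even)}.
\end{equation}
For $Z\in\{X,Y\}$ and $n\ge 0$, put $[n]_Z! = [1]_Z\cdots[n]_Z$.
Set $\sqbinom{n}{k}_Z = [n]_Z!/([k]_Z!\,[n - k]_Z!)$ for $0\le k\le n$, and $\sqbinom{n}{k}_Z = 0$ for other $k$.

\begin{lem}\label{lem:Pascal}
Put $\rho_n = ([n + 1]_X,[n]_Y)\in\Z[X,Y]^2$.
For $i,j\ge 0$ with $i + j > 0$, we have
\[
\sqbinom{i + j}{i}_X\rho_{i - j} = \sqbinom{i + j - 1}{i - 1}_X\rho_i + \sqbinom{i + j - 1}{i}_X\rho_{-j}.
\]
Moreover, all $\sqbinom{n}{k}_Z$ lie in $\Z[X,Y]$.
\end{lem}
\begin{proof}
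For any integers $i,j,\varepsilon$, we have $[i + j][i - j + \varepsilon] = [i][i + \varepsilon] + [j][\varepsilon - j]$.
Indeed, both sides multiplied by $(q - q^{-1})^2$ equal $q^{2i + \varepsilon} + q^{-2i - \varepsilon} - q^{2j - \varepsilon} - q^{\varepsilon - 2j}$.
Taking $\varepsilon = 1,0$ and using \eqref{eq:closed form}, we obtain
\begin{equation}\label{eq:two identities}
\begin{aligned}
[i + j]_X[i - j + 1]_X & = [i]_X[i + 1]_X + [j]_X[1 - j]_X,\\
[i + j]_X[i - j]_Y & = [i]_X[i]_Y + [j]_X[-j]_Y,
\end{aligned}
\end{equation}
because the colors contribute $\lambda$ to each product in the first line and $1$ to each product in the second.
Thus $[i + j]_X\rho_{i - j} = [i]_X\rho_i + [j]_X\rho_{-j}$.
Multiplying by $[i + j - 1]_X!/([i]_X!\,[j]_X!)$ gives the formula.

By the second line of \eqref{eq:two identities} with $(i,j) = (n,1)$, the two entries of $\rho_n$ generate the unit ideal.
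So the formula gives $\sqbinom{i + j}{i}_X\in\Z[X,Y]$ by induction on $i + j$.
The case of $Y$ is symmetric.
\end{proof}

From here on, $X$ and $Y$ again denote elements of $\Coef$, and all these polynomials are evaluated at them.

\subsection{A formula}
For $n\in\Z$, let $u_n = s$ if $n$ is even and $u_n = t$ if $n$ is odd.
Define $g_n\in W$ and $\beta_n\in V\setminus\{0\}$ by
\[
g_0 = 1,\qquad g_{n + 1} = g_nu_n,\qquad \beta_n = g_n(\alpha_{u_n})\qquad (n\in\Z).
\]
Thus $\ldots,g_{-2},g_{-1},g_0,g_1,g_2,\ldots$ is the sequence $\ldots,ts,t,1,s,st,\ldots$, and any $2m$ consecutive terms list the elements of $W$.
A prime will indicate that $(s,X)$ and $(t,Y)$ have been exchanged.

\begin{lem}\label{lem:roots}
For all $n\in\Z$, we have $\beta_n = [n + 1]_X\alpha_s + [n]_Y\alpha_t$ and $\beta'_n = [n + 1]_Y\alpha_t + [n]_X\alpha_s$.
In particular, $\beta'_n = -\beta_{-1 - n}$.
\end{lem}
\begin{proof}
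Both formulas hold for $n = 0$.
We have $\beta_{n + 1} = s(\beta'_n)$ and
\[
s([n + 1]_Y\alpha_t + [n]_X\alpha_s) = [n + 2]_X\alpha_s + [n + 1]_Y\alpha_t.
\]
So the formula for $\beta_{n + 1}$ is equivalent to that for $\beta'_n$.
By symmetry, the formula for $\beta'_{n + 1}$ is equivalent to that for $\beta_n$.
Induction in both directions proves them all.
The last claim follows from $[-n]_Z = -[n]_Z$.
\end{proof}

Let $H = \bigoplus_{w\in W}Qw$ be the twisted group algebra, in which $wp = w(p)w$ for $p\in Q$.
For $u\in S$, put $D_u = \alpha_u^{-1}(1 + u)\in H$, and let $\partial_u(p) = (p - u(p))/\alpha_u\in R$ for $p\in R$.
Directly from the definitions,
\begin{equation}\label{eq:relations}
uD_u = -D_u,\qquad D_u^2 = 0,\qquad pD_u = D_u\,u(p) + \partial_u(p).
\end{equation}
For $\uw = (s_1,\ldots,s_l)$, write $D_{\uw} = D_{s_1}\cdots D_{s_l}$.

For $i,j\ge 0$, define
\[
a_{i,j} = \frac{(-1)^j}{\beta_{-j}\beta_{-j + 1}\cdots\beta_i}\sqbinom{i + j}{i}_X\in Q,
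\]
and put $a_{i,j} = 0$ if $i$ or $j$ is negative.
By Lemma~\ref{lem:roots}, the formula of Lemma~\ref{lem:Pascal} holds with $\beta$ in place of $\rho$.
Dividing it by $(-1)^j\beta_{-j}\cdots\beta_i$ gives
\begin{equation}\label{eq:recursion}
\beta_{i - j}\,a_{i,j} = a_{i - 1,j} - a_{i,j - 1}\qquad (i,j\ge 0,\ i + j > 0).
\end{equation}

\begin{prop}\label{prop:formula}
For $l\ge 0$, we have $D_{u_0}D_{u_1}\cdots D_{u_l} = \sum_{i + j = l}a_{i,j}(g_{i - j} + g_{i - j + 1})$.
\end{prop}
\begin{proof}
For $l = 0$ this is the definition of $D_s$.
Let $l > 0$.
The formula for $l - 1$ can be regrouped as
\[
D_{u_0}\cdots D_{u_{l - 1}} = \sum_{i + j = l}(a_{i - 1,j}\,g_{i - j} + a_{i,j - 1}\,g_{i - j + 1}).
\]
For $n = i - j$ we have $u_n = u_l$, so that
\[
g_nD_{u_l} = \beta_n^{-1}(g_n + g_{n + 1}),\qquad g_{n + 1}D_{u_l} = -g_nD_{u_l}.
\]
Multiply the regrouped formula on the right by $D_{u_l}$ and apply \eqref{eq:recursion}.
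\end{proof}

\subsection{The braid relation}
Put $\pi = \beta_0\beta_1\cdots\beta_{m - 1}\in R$.

\begin{prop}\label{prop:braid}
Under Assumption~\ref{assump}, we have
\[
D_{\ux} = \pi^{-1}\sum_{w\in W}w,\qquad D_{\uy} = [m - 1]_YD_{\ux}.
\]
\end{prop}
\begin{proof}
By the assumption, $a_{i,j} = 0$ whenever $i + j = m$ and $i,j\ge 1$.
Hence \eqref{eq:recursion} gives
\[
a_{0,m - 1} = a_{1,m - 2} = \cdots = a_{m - 1,0} = \pi^{-1}.
\]
Proposition~\ref{prop:formula} with $l = m - 1$ now reads $D_{\ux} = \pi^{-1}(g_{1 - m} + g_{2 - m} + \cdots + g_m)$, which is the first formula.
By symmetry, $D_{\uy} = (\pi')^{-1}\sum_w w$.

By Lemma~\ref{lem:roots}, the equality $a_{0,m - 1} = \pi^{-1}$ means $\pi = \alpha_s\beta'_0\cdots\beta'_{m - 2}$.
The same lemma gives $\beta'_{m - 1} = [m - 1]_X\alpha_s$, since $[m]_Y = \sqbinom{m}{1}_Y = 0$.
Thus $\pi' = [m - 1]_X\pi$.
By symmetry $\pi = [m - 1]_Y\pi'$, and the second formula follows.
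\end{proof}

\begin{rem}
Conversely, suppose $D_{\uy}\in Q^\times D_{\ux}$.
Since $D_uu = D_u$, the element $D_{\ux}$ is then fixed by right multiplication by both $s$ and $t$.
So the $a_{i,j}$ with $i + j = m - 1$ are all equal, and \eqref{eq:recursion} gives $\sqbinom{m}{k}_X = 0$ for $0 < k < m$.
The same holds for $Y$.
Assumption~\ref{assump} is therefore exactly the braid relation in $H$, up to a scalar.
Hazi~\cite{Ha} showed that it is also equivalent to the existence and rotatability of the relevant two-colored Jones-Wenzl projectors.
\end{rem}

\section{Construction of the homomorphism}\label{sec:construction}
Throughout this section, Assumption~\ref{assump} is in force.
It is used only through Proposition~\ref{prop:braid}.

\subsection{The bimodule $B_u$}\label{subsec:Bu}
Let $u\in S$.
Choose $\delta\in V$ with $\langle\alpha_u^\vee,\delta\rangle = 1$ and put $c_u = 1\otimes\delta - \delta\otimes 1\in B_u$.
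The elements $b_u$ and $c_u$ have degrees $-1$ and $1$.
For $p\in R$, both $\partial_u(p)$ and $p - \partial_u(p)\delta$ lie in $R^u$, so $R = R^u\oplus R^u\delta$.
This decomposition and the identity $\delta^2 = (\delta + u(\delta))\delta - \delta u(\delta)$ give the familiar rules
\begin{equation}\label{eq:Bu}
b_up = pb_u + \partial_u(p)c_u,\qquad c_up = u(p)c_u.
\end{equation}
They imply that $\alpha_ub_u + c_u$ commutes with $R$.
The decomposition which makes $B_u$ an object of $\mathcal{C}$ is
\begin{equation}\label{eq:Bu components}
(B_u)_Q^1 = (\alpha_ub_u + c_u)Q,\qquad (B_u)_Q^u = c_uQ.
\end{equation}

\subsection{The nil Hecke ring as an object of $\mathcal{C}$}
Let $N\subset H$ be the subring generated by $R$, $D_s$ and $D_t$.
It is graded, with $\deg D_u = -2$, since its generators are homogeneous when $W$ is placed in degree zero.
It contains $W$, because $u = \alpha_uD_u - 1$.
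For $w\ne w_0$, put $D_w = D_{\uw}$, where $\uw$ is the unique reduced expression of $w$, and put $D_{w_0} = D_{\ux}$.

\begin{lem}\label{lem:N}
\begin{enumerate}
\item We have $D_{\ux}D_u = 0$ for both $u\in S$.
\item The elements $D_w$, $w\in W$, form a basis of $N$ both as a left and as a right $R$-module.
\item We have $N\otimes_RQ = H$, and $N$ is an object of $\mathcal{C}$ with $N_Q^w = Qw$.
\end{enumerate}
\end{lem}
\begin{proof}
The sum $\sum_w w$ is a left multiple of $1 + u$, and $(1 + u)D_u = 0$.
So (1) follows from Proposition~\ref{prop:braid}.

By (1), the relations $D_u^2 = 0$ and $D_{\uy}\in\Coef D_{\ux}$, every product of $D_s$'s and $D_t$'s lies in $\Coef D_w$ for some $w$.
The last relation in \eqref{eq:relations} moves elements of $R$ to either side, so the $D_w$ span $N$ on either side.
Expanding the product $D_w$ shows that
\begin{equation}\label{eq:triangular}
D_w\in Q^\times w + \sum_{\ell(v) < \ell(w)}Qv.
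\end{equation}
Hence the $D_w$ form a $Q$-basis of $H$ on either side.
This proves (2) and (3).
\end{proof}

\subsection{Three morphisms}
To see that a bimodule map respects the decompositions, it suffices to test it on generators of the components as right $Q$-modules.
For $B_u$ these are given by \eqref{eq:Bu components}, and for $N$ they are the elements of $W$.

\begin{lem}\label{lem:theta}
There is a morphism $\theta\colon B_{\ux}\to N$ of degree $-m$ with $\theta(b_{\ux}) = D_{\ux}$.
\end{lem}
\begin{proof}
Since $D_u$ commutes with $R^u$, the rule $\theta_u(p_1\otimes p_2) = p_1D_up_2$ defines a bimodule map $B_u\to N$ of degree $-1$.
We have $\theta_u(c_u) = D_u\delta - \delta D_u = -u$, and therefore $\theta_u(\alpha_ub_u + c_u) = 1$.
So $\theta_u$ is a morphism.
The multiplication $N\otimes N\to N$ is also a morphism, as $Qv\cdot Qw = Qvw$.
Let $\theta$ be $\theta_s\otimes\theta_t\otimes\cdots$ followed by multiplication.
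\end{proof}

\begin{lem}\label{lem:tau}
For $z = \sum_w z_ww\in N$ with $z_w\in Q$, put $\tau(z) = \pi z_1$.
Then $\tau$ is a morphism $N\to R$ of degree $2m$, and $\tau(D_{\ux}) = 1$.
\end{lem}
\begin{proof}
Since $N$ is a ring containing $w_0$, we can write $zw_0 = \sum_w p_wD_w$ with $p_w\in R$.
Compare the coefficients of $w_0$.
On the left we get $z_1$.
On the right we get $p_{w_0}\pi^{-1}$, by \eqref{eq:triangular} and Proposition~\ref{prop:braid}.
Hence $\tau(z) = p_{w_0}\in R$.

The map $\tau$ is a bimodule map of degree $2m$ which kills every $w\ne 1$, so it is a morphism.
Proposition~\ref{prop:braid} gives $\tau(D_{\ux}) = 1$.
\end{proof}

\begin{lem}\label{lem:Delta}
For $u\in S$, the formula
\[
\Delta_u(z) = z\otimes b_u + zD_u\otimes c_u
\]
defines a morphism $N\to N\otimes B_u$ of degree $-1$, and $\Delta_u(D_{\ux}) = D_{\ux}\otimes b_u$.
\end{lem}
\begin{proof}
The map is left $R$-linear of degree $-1$.
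For $p\in R$, the rules \eqref{eq:Bu} and \eqref{eq:relations} give
\[
\Delta_u(z)p = zp\otimes b_u + z\bigl(\partial_u(p) + D_u\,u(p)\bigr)\otimes c_u = zp\otimes b_u + zpD_u\otimes c_u = \Delta_u(zp).
\]
For $w\in W$, we have in $H\otimes_Q(B_u)_Q$
\begin{equation}\label{eq:Delta w}
\Delta_u(w) = w\alpha_u^{-1}\otimes(\alpha_ub_u + c_u) + w\alpha_u^{-1}u\otimes c_u.
\end{equation}
The first term lies in $N_Q^w\otimes_Q(B_u)_Q^1$ and the second in $N_Q^{wu}\otimes_Q(B_u)_Q^u$.
Both spaces are contained in $(N\otimes B_u)_Q^w$, so $\Delta_u$ is a morphism.
The last assertion follows from Lemma~\ref{lem:N}~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each sequence $\uw$ in $S$, of length $l$, define a morphism $\tau_{\uw}\colon N\to B_{\uw}$ of degree $2m - l$ by
\[
\tau_{\emptyset} = \tau,\qquad \tau_{(\uw,u)} = (\tau_{\uw}\otimes\id_{B_u})\circ\Delta_u.
\]
Lemmas~\ref{lem:tau} and~\ref{lem:Delta} give $\tau_{\uw}(D_{\ux}) = b_{\uw}$ by induction on $l$.
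Put $\varphi = \tau_{\uy}\circ\theta$.
This morphism has degree $m - m = 0$, and $\varphi(b_{\ux}) = \tau_{\uy}(D_{\ux}) = b_{\uy}$.
\end{proof}

\subsection{Relation with the diagrammatic Hecke category}
The proof is complete, and we finish by identifying $\varphi$.
Use $\theta_u$ to identify $(B_u)_Q$ with $Q\oplus Qu$.
Then $(B_{\ux})_Q$ and $(B_{\uy})_Q$ become direct sums of lines indexed by $\{0,1\}^m$, and \eqref{eq:Delta w} becomes
\[
\Delta_u(w) = w\otimes\alpha_u^{-1} + wu\otimes\alpha_u^{-1}u.
\]
Write $\ux = (s_1,\ldots,s_m)$ and $\uy = (t_1,\ldots,t_m)$.
Iterating this formula shows that the matrix entry of $\varphi$ from the line $e$ to the line $f$ is
\[
\pi\Big/\prod_{i = 1}^m t_1^{f_1}\cdots t_{i - 1}^{f_{i - 1}}(\alpha_{t_i})
\qquad\text{if } s_1^{e_1}\cdots s_m^{e_m} = t_1^{f_1}\cdots t_m^{f_m},
\]
and is zero otherwise.
This is the matrix which Elias-Williamson~\cite[2.6]{EW2} attach to the $2m$-valent vertex.
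So $\varphi$ is the same morphism as in \cite{Ab2}, and the comparison with the diagrammatic category in \cite[3.5]{Ab2} applies to it unchanged.

\begin{thebibliography}{EW2}
\bibitem[Ab1]{Ab1}
N.~Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. \textbf{157} (2021), 2133--2159.

\bibitem[Ab2]{Ab2}
N.~Abe, \emph{A homomorphism between Bott-Samelson bimodules}, Nagoya Math. J. (2024), arXiv:2012.09414. Numbering refers to the arXiv version.

\bibitem[El]{El}
B.~Elias, \emph{The two-color Soergel calculus}, Compos. Math. \textbf{152} (2016), 327--398.

\bibitem[EW1]{EW1}
B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016), 295--374.

\bibitem[EW2]{EW2}
B.~Elias and G.~Williamson, \emph{Localized calculus for the Hecke category}, arXiv:2011.05432.

\bibitem[Ha]{Ha}
A.~Hazi, \emph{Existence and rotatability of the two-colored Jones--Wenzl projector}, arXiv:2302.14476.

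\bibitem[HW]{HW}
X.~He and G.~Williamson, \emph{Soergel calculus and Schubert calculus}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{13} (2018), 317--350.

\bibitem[KK]{KK}
B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$}, Adv. Math. \textbf{62} (1986), 187--237.

\bibitem[Li]{Li}
N.~Libedinsky, \emph{New bases of some Hecke algebras via Soergel bimodules}, arXiv:0907.0031.

\bibitem[Ro]{Ro}
R.~Rouquier, \emph{2-Kac-Moody algebras}, arXiv:0812.5023.

\bibitem[Sa]{Sa}
C.~Sandvik, \emph{Soergel calculus for monodromic Hecke categories}, arXiv:2604.15582.

\bibitem[So]{So}
W.~Soergel, \emph{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.
\end{thebibliography}

\end{document}
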